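\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\renewcommand{\S}{{\mathbb S}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\vec}[1]{{\bf #1}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\aleq}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}[1]{|\nabla|^{#1}}
\newcommand{\Dso}{|\nabla|}
\newcommand{\lapms}[1]{\mathscr{I}_{#1}}

\title[Uniqueness for half-wave maps]{An elementary proof of uniqueness for half-wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniqueness theorem of Eyeson, Reyes Farina and Schikorra for half-wave maps into $\S^2$. It is based on a bound for the volume of a tetrahedron inscribed in the sphere, and it works in every dimension for smooth solutions with gradient in $L^2_tL^{2d}_x$.
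\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

A half-wave map is a map $\vec{u}:\R^d\times[0,T]\to\S^2\subset\R^3$ satisfying
\begin{equation}\label{eq:hwm}
 \partial_t\vec{u}=\vec{u}\wedge\Dso\vec{u},
\end{equation}
where $\Dso=(-\Delta)^{\frac12}$ acts in the space variable and $\wedge$ is the vector product. We refer to \cite{LSok20} for the derivation of this equation from spin systems, and to \cite{LS18,GL26} for the energy-critical case $d=1$.

In higher dimensions the usual starting point is an observation of Krieger and Sire \cite{KS18}: differentiating \eqref{eq:hwm} in time yields a nonlocal relative of the wave map equation. This has led to global results for small data, see \cite{KS18,KK21,M24,RFS24}. Eyeson, Reyes Farina and Schikorra applied to this second-order equation the energy method that Shatah and Struwe \cite{SS02} had used for wave maps, and proved the following.

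\begin{theorem}[{\cite[Theorem 1.1]{ERFS24}}]\label{th:main}
Let $d\geq3$ and $1<\alpha<d+\frac12$. Suppose that two smooth solutions $\vec{u},\vec{v}:\R^d\times[0,T]\to\S^2$ of \eqref{eq:hwm} satisfy $\vec{u}(\cdot,0)=\vec{v}(\cdot,0)\in Q+C_c^\infty(\R^d,\R^3)$, where $Q\in\S^2$, and
\begin{equation}\label{eq:lorentzassumption}
 \Ds{\alpha}\vec{u},\ \Ds{\alpha}\vec{v}\in L^2\brac{(0,T),L^{(\frac{2d}{2\alpha-1},2)}(\R^d)}.
\end{equation}
Then $\vec{u}\equiv\vec{v}$.
\end{theorem}

The spaces $L^{(p,q)}$ are the Lorentz spaces. The proof in \cite{ERFS24} controls $\nabla_{x,t}(\vec{u}-\vec{v})$ in $L^2$ by a long series of fractional Leibniz rules and commutator estimates. Reyes Farina \cite{RF24} has carried it over to the hyperbolic plane as target. We are not aware of another proof in the literature.

Our proof stays with the first-order equation \eqref{eq:hwm} and uses no Leibniz rules or commutator estimates. The assumption \eqref{eq:lorentzassumption} enters only through the Sobolev embedding, so that we obtain a more general statement.

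\begin{theorem}\label{th:general}
Let $d\geq1$. Suppose that two smooth solutions $\vec{u},\vec{v}:\R^d\times[0,T]\to\S^2$ of \eqref{eq:hwm} satisfy $\vec{u}(\cdot,0)=\vec{v}(\cdot,0)$ and
\begin{equation}\label{eq:assumption}
 \nabla\vec{u},\ \nabla\vec{v}\in L^2\brac{(0,T),L^{2d}(\R^d)}.
\end{equation}
Then $\vec{u}\equiv\vec{v}$.
\end{theorem}

Smoothness is meant locally: beyond \eqref{eq:assumption}, no decay and no uniform bounds on derivatives are required.

Let us describe the idea, ignoring for the moment the behavior at infinity. The difference $\vec{w}=\vec{u}-\vec{v}$ satisfies
\[
 \frac{d}{dt}\int_{\R^d}|\vec{w}|^2=c_d\int_{\R^d}\int_{\R^d}\frac{\det\brac{\vec{w}(x),\vec{w}(y),\vec{v}(x)-\vec{v}(y)}}{|x-y|^{d+1}}\,dx\,dy.
\]
Up to sign, the determinant is six times the volume of the tetrahedron with vertices $\vec{u}(x)$, $\vec{u}(y)$, $\vec{v}(x)$, $\vec{v}(y)$. These four points lie on the unit sphere, and this forces the determinant to be at most
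\[
 \tfrac12\,|\vec{w}(x)|\,|\vec{w}(y)|\,|\vec{u}(x)-\vec{u}(y)|\,|\vec{v}(x)-\vec{v}(y)|.
\]
We thus have two increments where the obvious bound has one. By Morrey's inequality each of them contributes $|x-y|^{\frac12}$, so the kernel misses being integrable only by a logarithm. Such a loss does no harm to uniqueness.

The tools are classical. The volume bound follows from Crelle's formula \cite{C21} for the circumradius of a tetrahedron; we include the traditional proof by inversion. It replaces the orthogonality relations by which the sphere constraint is exploited in \cite{SS02,ERFS24}, and the symmetrization of a determinant also occurs in \cite[Section 3]{ERFS24}. The logarithm is absorbed by the method of Yudovich \cite{Y63}, which Shimizu \cite{S20} has applied to Schr\"odinger maps. To avoid decay assumptions we measure $\vec{w}$ in a uniformly local norm, as in Kato \cite{K75}. What seems to be new is the observation that the $L^2$-distance of two half-wave maps is governed by the volumes of inscribed tetrahedra.

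\subsection*{Outline}
Section~\ref{s:prelim} recalls the standard embeddings and proves the volume bound. Section~\ref{s:growth} contains the estimate for $\vec{u}-\vec{v}$. Both theorems are deduced from it in Section~\ref{s:proof}.

\section{Preliminaries: Sobolev embedding and inscribed tetrahedra}\label{s:prelim}

The notation $A\aleq B$ means $A\leq CB$ with $C$ depending only on $d$, and in Lemma~\ref{la:sobolev} also on $\alpha$. Vectors in $\R^3$ are printed in bold, and $B(z,r)$ is the open ball in $\R^d$ with center $z$ and radius $r$.

For bounded $f\in C^2(\R^d)$ the half-Laplacian is given, with a constant $c_d>0$, by
\begin{equation}\label{eq:halflap}
 \Dso f(x)=c_d\lim_{\delta\to0}\int_{|x-y|>\delta}\frac{f(x)-f(y)}{|x-y|^{d+1}}\,dy.
\end{equation}
The limit is locally uniform in $x$, since $2f(x)-f(x+h)-f(x-h)=O(\min\{|h|^2,1\})$ locally uniformly in $x$.

\subsection{Embedding theorems}
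For $f\in C^1(\R^d)$ and $h\in\R^d$ we have
\begin{align}
 \|f(\cdot+h)-f\|_{L^\infty(\R^d)}&\aleq|h|^{\frac12}\,\|\nabla f\|_{L^{2d}(\R^d)},\label{eq:morrey}\\
 \|f(\cdot+h)-f\|_{L^{2d}(\R^d)}&\leq|h|\,\|\nabla f\|_{L^{2d}(\R^d)}.\label{eq:translation}
\end{align}
The first estimate is Morrey's inequality, \cite[Section 5.6.2]{E10}. The second follows from $f(x+h)-f(x)=\int_0^1h\cdot\nabla f(x+sh)\,ds$.

The following form of the Sobolev embedding serves only to pass from \eqref{eq:lorentzassumption} to \eqref{eq:assumption}.

\begin{lemma}\label{la:sobolev}
If $1<\alpha<d+\frac12$, $f\in L^\infty(\R^d)$ and $\Ds{\alpha}f\in L^{(\frac{2d}{2\alpha-1},2)}(\R^d)$, then
\[
 \|\nabla f\|_{L^{2d}(\R^d)}\aleq\|\Ds{\alpha}f\|_{L^{(\frac{2d}{2\alpha-1},2)}(\R^d)}.
\]
\end{lemma}

\begin{proof}
The Riesz potential $\lapms{s}=\Ds{-s}$ is bounded from $L^{(p,2)}$ to $L^{(q,2)}$ if $s>0$, $1<p<q<\infty$ and $\frac1q=\frac1p-\frac sd$, see \cite{O63}. We take $s=\alpha-1$ and $p=\frac{2d}{2\alpha-1}$, so that $q=2d$. Since $L^{(2d,2)}\subset L^{2d}$ and the Riesz transform $\mathcal{R}=\nabla\Ds{-1}$ is bounded on $L^{2d}$, the function $F:=\mathcal{R}\lapms{\alpha-1}\Ds{\alpha}f$ obeys the claimed bound.

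It remains to see that $F=\nabla f$. Their Fourier transforms agree away from the origin, so $P:=\nabla f-F$ is a polynomial. For $\varphi\in C_c^\infty(\R^d)$ and $R\to\infty$,
\[
 \int_{\R^d}P(Rx)\varphi(x)\,dx=-\frac1R\int_{\R^d}f(Rx)\nabla\varphi(x)\,dx-\int_{\R^d}F(Rx)\varphi(x)\,dx=O(R^{-\frac12}).
\]
The left-hand side is a polynomial in $R$, hence it vanishes identically, and $P=0$.
\end{proof}

\subsection{The volume of an inscribed tetrahedron}

\begin{lemma}\label{la:tetra}
For all $\vec{a}_1,\vec{a}_2,\vec{b}_1,\vec{b}_2\in\S^2$,
\[
 \abs{\det\brac{\vec{a}_1-\vec{b}_1,\vec{a}_2-\vec{b}_2,\vec{b}_1-\vec{b}_2}}\leq\tfrac12\,|\vec{a}_1-\vec{b}_1|\,|\vec{a}_2-\vec{b}_2|\,|\vec{a}_1-\vec{a}_2|\,|\vec{b}_1-\vec{b}_2|.
\]
\end{lemma}

\begin{proof}
Subtracting the third column from the second, we see that the left-hand side equals $\abs{\det(\vec{a}_1-\vec{b}_1,\vec{a}_2-\vec{b}_1,\vec{b}_2-\vec{b}_1)}$. So we may assume that $\vec{a}_1$, $\vec{a}_2$, $\vec{b}_2$ are all different from $\vec{b}_1$. For $\vec{p}\in\S^2\setminus\{\vec{b}_1\}$ put $\vec{p}^*:=(\vec{p}-\vec{b}_1)/|\vec{p}-\vec{b}_1|^2$. Expanding the squares gives
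\[
 \vec{p}^*\cdot\vec{b}_1=-\frac12,\qquad|\vec{p}^*-\vec{q}^*|=\frac{|\vec{p}-\vec{q}|}{|\vec{p}-\vec{b}_1|\,|\vec{q}-\vec{b}_1|}.
\]
Thus $\vec{a}_1^*$, $\vec{a}_2^*$, $\vec{b}_2^*$ lie in a plane at distance $\frac12$ from the origin, and
\[
\begin{split}
 \abs{\det(\vec{a}_1^*,\vec{a}_2^*,\vec{b}_2^*)}&=\frac12\abs{(\vec{a}_1^*-\vec{a}_2^*)\wedge(\vec{b}_2^*-\vec{a}_2^*)}\\
 &\leq\frac12\,\frac{|\vec{a}_1-\vec{a}_2|}{|\vec{a}_1-\vec{b}_1|\,|\vec{a}_2-\vec{b}_1|}\,\frac{|\vec{b}_2-\vec{a}_2|}{|\vec{b}_2-\vec{b}_1|\,|\vec{a}_2-\vec{b}_1|}.
\end{split}
\]
Multiplication by $|\vec{a}_1-\vec{b}_1|^2\,|\vec{a}_2-\vec{b}_1|^2\,|\vec{b}_2-\vec{b}_1|^2$ gives the claim.
\end{proof}

\section{Growth estimate in time}\label{s:growth}

Let $\vec{u},\vec{v}:\R^d\times[0,T]\to\S^2$ be smooth solutions of \eqref{eq:hwm} with \eqref{eq:assumption}. We put $\vec{w}:=\vec{u}-\vec{v}$ and
\[
\begin{split}
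 \mathcal{E}(t)&:=\sup_{z\in\R^d}\int_{B(z,1)}|\vec{w}(x,t)|^2\,dx,\\
 \Sigma(t)&:=1+\|\nabla\vec{u}(t)\|_{L^{2d}(\R^d)}^2+\|\nabla\vec{v}(t)\|_{L^{2d}(\R^d)}^2.
\end{split}
\]
Both functions are lower semicontinuous, hence measurable. Moreover $\mathcal{E}$ is bounded because $|\vec{w}|\leq2$, and $\Sigma\in L^1(0,T)$.

\begin{theorem}\label{th:growth}
There is a constant $C=C(d)$ such that for all $\eps\in(0,\frac1e)$ and $0\leq t_0\leq t\leq T$,
\begin{equation}\label{eq:growth}
 \mathcal{E}(t)\leq C\,\mathcal{E}(t_0)+C\int_{t_0}^t\Sigma(s)\brac{\eps+\mathcal{E}(s)\log\frac1\eps}ds.
\end{equation}
\end{theorem}

\begin{proof}
Fix $z\in\R^d$ and choose $\eta\in C_c^\infty(B(z,2),[0,1])$ with $\eta=1$ on $B(z,1)$ and $|\nabla\eta|\leq2$. We work at a time at which $\Sigma$ is finite, and drop it from the notation.

\medskip
\noindent\underline{The derivative of the local distance.}
From \eqref{eq:hwm} we have $\partial_t\vec{w}=\vec{w}\wedge\Dso\vec{u}+\vec{v}\wedge\Dso\vec{w}$. The first term is orthogonal to $\vec{w}$, so by \eqref{eq:halflap}
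\[
 \partial_t|\vec{w}|^2(x)=2\det\brac{\vec{w},\vec{v},\Dso\vec{w}}(x)=2c_d\lim_{\delta\to0}\int_{|x-y|>\delta}\frac{\det\brac{\vec{w}(x),\vec{w}(y),\vec{v}(x)}}{|x-y|^{d+1}}\,dy,
\]
locally uniformly in $x$. We multiply by $\eta(x)$ and integrate. For each $\delta>0$ the resulting double integral converges absolutely, so we may symmetrize it in $x$ and $y$. With
\[
 G(x,y):=\det\brac{\vec{w}(x),\vec{w}(y),\eta(x)\vec{v}(x)-\eta(y)\vec{v}(y)},\qquad I(h):=\int_{\R^d}|G(x,x+h)|\,dx,
\]
this gives
\begin{equation}\label{eq:derivative}
 \frac{d}{dt}\int_{\R^d}\eta\,|\vec{w}|^2=c_d\lim_{\delta\to0}\iint_{|x-y|>\delta}\frac{G(x,y)}{|x-y|^{d+1}}\,dx\,dy\leq c_d\int_{\R^d}\frac{I(h)}{|h|^{d+1}}\,dh.
\end{equation}

Write the last column of $G$ as $\eta(x)(\vec{v}(x)-\vec{v}(y))+(\eta(x)-\eta(y))\vec{v}(y)$. Lemma~\ref{la:tetra}, with $(\vec{a}_1,\vec{a}_2,\vec{b}_1,\vec{b}_2)=(\vec{u}(x),\vec{u}(y),\vec{v}(x),\vec{v}(y))$, yields
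\begin{equation}\label{eq:pointwise}
\begin{split}
 |G(x,y)|\leq{}&\tfrac12\,|\vec{w}(x)|\,|\vec{w}(y)|\,|\vec{u}(x)-\vec{u}(y)|\,|\vec{v}(x)-\vec{v}(y)|\\
 &+2\,|x-y|\,|\vec{w}(x)\wedge\vec{w}(y)|.
\end{split}
\end{equation}

\medskip
\noindent\underline{Three bounds for $I(h)$.}
Fix $h$ and let $y=x+h$. Then $G(x,y)$ vanishes for $x$ outside $A:=B(z,2)\cup B(z-h,2)$. Both $A$ and $A+h$ can be covered by a number of unit balls that depends only on $d$. Hence $|A|\aleq1$, and by the Cauchy--Schwarz inequality
\[
 \int_A|\vec{w}(x)|\,|\vec{w}(x+h)|\,dx\aleq\mathcal{E}.
\]
The definition of $G$ gives $|G(x,y)|\leq2|\vec{w}(x)||\vec{w}(y)|$, so
\begin{equation}\label{eq:far}
 I(h)\aleq\mathcal{E}.
\end{equation}
By \eqref{eq:pointwise} and Morrey's inequality \eqref{eq:morrey} we have $|G(x,y)|\aleq\Sigma\,|h|\,|\vec{w}(x)||\vec{w}(y)|$, so
\begin{equation}\label{eq:middle}
 I(h)\aleq\Sigma\,|h|\,\mathcal{E}.
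\end{equation}
Finally, we use in \eqref{eq:pointwise} that $|\vec{w}|\leq2$ and $\vec{w}(x)\wedge\vec{w}(y)=\vec{w}(x)\wedge(\vec{w}(y)-\vec{w}(x))$, and find
\[
 |G(x,y)|\aleq|h|^2+|\vec{u}(x)-\vec{u}(y)|^2+|\vec{v}(x)-\vec{v}(y)|^2.
\]
H\"older's inequality on $A$ and \eqref{eq:translation} then give
\begin{equation}\label{eq:near}
 I(h)\aleq\Sigma\,|h|^2.
\end{equation}

\medskip
\noindent\underline{Integration in $h$ and in time.}
In \eqref{eq:derivative} we apply \eqref{eq:near} for $|h|<\eps$, \eqref{eq:middle} for $\eps\leq|h|\leq1$, and \eqref{eq:far} for $|h|>1$. Since $\Sigma\geq1$ and $\log\frac1\eps\geq1$, we obtain
\[
 \frac{d}{dt}\int_{\R^d}\eta\,|\vec{w}|^2\aleq\Sigma\,\eps+\Sigma\,\mathcal{E}\log\frac1\eps+\mathcal{E}\aleq\Sigma\brac{\eps+\mathcal{E}\log\frac1\eps}
\]
at almost every time. We integrate from $t_0$ to $t$, and note that $\int\eta|\vec{w}(t_0)|^2\aleq\mathcal{E}(t_0)$ and $\int\eta|\vec{w}(t)|^2\geq\int_{B(z,1)}|\vec{w}(t)|^2$. No constant depends on $z$, so taking the supremum over $z$ proves \eqref{eq:growth}.
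\end{proof}

\section{Uniqueness: Proof of Theorems~\ref{th:main} and~\ref{th:general}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Let $C$ be the constant in \eqref{eq:growth}. Since $\Sigma$ is integrable, we can divide $[0,T]$ into finitely many intervals on each of which $C\int\Sigma\leq\frac12$. Let $[t_0,t_1]$ be one of them and suppose that $\mathcal{E}(t_0)=0$. For $t\in[t_0,t_1]$ and $\eps\in(0,\frac1e)$, the estimate \eqref{eq:growth} gives
\[
 \mathcal{E}(t)\leq\eps+C\log\frac1\eps\int_{t_0}^t\Sigma(s)\,\mathcal{E}(s)\,ds,
\]
and Gr\"onwall's inequality implies
\[
 \mathcal{E}(t)\leq\eps\exp\brac{\frac12\log\frac1\eps}=\sqrt{\eps}.
\]
Letting $\eps\to0$ shows that $\mathcal{E}=0$ on $[t_0,t_1]$. As $\mathcal{E}(0)=0$, finitely many such steps give $\mathcal{E}=0$ on $[0,T]$, that is, $\vec{u}\equiv\vec{v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
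By Lemma~\ref{la:sobolev}, applied at almost every time, \eqref{eq:lorentzassumption} implies \eqref{eq:assumption}. Hence Theorem~\ref{th:general} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C21}
A.~L. Crelle.
\newblock Einige Bemerkungen \"uber die dreiseitige Pyramide.
\newblock In {\em Sammlung mathematischer Aufs\"atze und Bemerkungen}, vol.~1. Berlin, 1821.

\bibitem{E10}
L.~C. Evans.
\newblock {\em Partial differential equations}.
\newblock Second edition. American Mathematical Society, Providence, RI, 2010.

\bibitem{ERFS24}
E.~Eyeson, S.~Reyes~Farina, and A.~Schikorra.
\newblock On uniqueness for half-wave maps in dimension $d\geq3$.
\newblock {\em Trans. Amer. Math. Soc. Ser. B}, 11:508--539, 2024. arXiv:2211.05652.

\bibitem{GL26}
P.~G\'erard and E.~Lenzmann.
\newblock The half-wave maps equation on $\mathbb{T}$: Global well-posedness in $H^{1/2}$ and almost periodicity.
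\newblock arXiv:2602.20895, 2026.

\bibitem{K75}
T.~Kato.
\newblock The Cauchy problem for quasi-linear symmetric hyperbolic systems.
\newblock {\em Arch. Rational Mech. Anal.}, 58:181--205, 1975.

\bibitem{KK21}
A.~Kiesenhofer and J.~Krieger.
\newblock Small data global regularity for half-wave maps in $n=4$ dimensions.
\newblock {\em Comm. Partial Differential Equations}, 46:2305--2324, 2021.

\bibitem{KS18}
J.~Krieger and Y.~Sire.
\newblock Small data global regularity for half-wave maps.
\newblock {\em Anal. PDE}, 11(3):661--682, 2018.

\bibitem{LS18}
E.~Lenzmann and A.~Schikorra.
\newblock On energy-critical half-wave maps into $\S^2$.
\newblock {\em Invent. Math.}, 213:1--82, 2018.

\bibitem{LSok20}
E.~Lenzmann and J.~Sok.
\newblock Derivation of the half-wave maps equation from Calogero--Moser spin systems.
\newblock arXiv:2007.15323, 2020.

\bibitem{M24}
K.~Marsden.
\newblock Global solutions to the 3D half-wave maps equation with angular regularity.
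\newblock arXiv:2403.14567, 2024.

\bibitem{O63}
R.~O'Neil.
\newblock Convolution operators and $L(p,q)$ spaces.
\newblock {\em Duke Math. J.}, 30:129--142, 1963.

\bibitem{RF24}
S.~Reyes~Farina.
\newblock On uniqueness for hyperbolic half-wave maps in dimension $d\geq3$.
\newblock arXiv:2407.06448, 2024.

\bibitem{RFS24}
S.~Reyes~Farina and A.~Schikorra.
\newblock On wave systems with antisymmetric potential in dimension $d\geq4$ and well-posedness for (half-)wave maps.
\newblock arXiv:2404.19421, 2024.

\bibitem{SS02}
J.~Shatah and M.~Struwe.
\newblock The Cauchy problem for wave maps.
\newblock {\em Int. Math. Res. Not.}, (11):555--571, 2002.

\bibitem{S20}
I.~Shimizu.
\newblock On uniqueness for Schr\"odinger maps with low regularity large data.
\newblock arXiv:2003.00679, 2020.

\bibitem{Y63}
V.~I. Yudovich.
\newblock Non-stationary flows of an ideal incompressible fluid.
\newblock {\em Zh. Vychisl. Mat. Mat. Fiz.}, 3:1032--1066, 1963.

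\end{thebibliography}

\end{document}
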